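\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{The Covering Radius of the Reed--Muller Code $RM(r,n)$ of Linear Order is
$2^{n-1}-\Theta\big(\sqrt{2^n\dim RM(r,n)}\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be the dimension of the Reed--Muller code $RM(r,n)$. By the sphere-covering bound, its covering radius is at least $2^{n-1}-O(\sqrt{2^nk})$. When $r/n$ tends to a constant in $(0,1/2)$, the second term of the upper bound of Cohen and Litsyn (Discrete Math 106--107: 147--155, 1992) differs from this by a factor exponential in $n$. We close the gap up to a constant factor: for every $\alpha>0$, the covering radius is $2^{n-1}-\Theta(\sqrt{2^nk})$, uniformly for $\alpha n\le r\le n$. More generally, for all $r\ge(\ln n)^7$, the second term of the sphere-covering bound is correct within a factor $O((n/r)^8)$.
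\end{abstract}
\par {\bf Keywords:} Reed--Muller codes, covering radius, Boolean functions, higher-order nonlinearity, sphere-covering bound.
\par {\bf MSC 2020:} 94B65, 94B75, 94D10.

\section{Introduction}
Let $\rho(r,n)$ be the covering radius of $RM(r,n)$, and let $k(r,n)$ be its dimension. For the first order, bent functions \cite{Rothaus} and a theorem of Schmidt \cite{Schmidt} give $\rho(1,n)=2^{n-1}-(1+o(1))2^{n/2-1}$. For $2\le r\le n-4$, only a few values are known. They include $\rho(2,6)=18$ \cite{Schatz}, $\rho(2,7)=40$ \cite{Wang} and $\rho(3,7)=20$ \cite{Gao}.

For large $n$, the problem is to find the size of $2^{n-1}-\rho(r,n)$. This quantity measures how well every Boolean function can be approximated by a polynomial of degree at most $r$. The sphere-covering bound gives
\begin{equation}\label{sphere}
2^{n-1}-\rho(r,n)\le\sqrt{\tfrac{\ln2}{2}\,2^nk(r,n)}.
\end{equation}
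Most bounds in the other direction use the inequality $\rho(r,n)\le\rho(r,n-1)+\rho(r-1,n-1)$. This is how the bounds for $RM(2,8)$, $RM(2,9)$ and $RM(2,10)$ are obtained in \cite{Wang}. For fixed $r\ge2$, Carlet and Mesnager \cite{CM} combined it with a moment estimate and showed that the left side of \eqref{sphere} is at least $\frac{\sqrt{15}}2(1+\sqrt2)^{r-2}2^{n/2}-O(n^{r-2})$.

Now let $r\sim\alpha n$ with $0<\alpha<1/2$, and let $H_2$ be the binary entropy function. The right side of \eqref{sphere} is $2^{(1+H_2(\alpha))n/2+o(n)}$. The lower bound of Cohen and Litsyn \cite{CL} (see also \cite[Chapter 9]{CHLL} and \cite{EWS}) is $(1+\sqrt2)^{\alpha n}2^{n/2+o(n)}$ for $\alpha<1-1/\sqrt2$, and $2^{H_2(\alpha)n+o(n)}$ otherwise. For every such $\alpha$, the two bounds differ by an exponential factor.

In this paper, we show that \eqref{sphere} has the correct order of magnitude whenever $r$ is at least a constant fraction of $n$. More precisely, there is an absolute constant $\gamma>0$ such that
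\[
2^{n-1}-\rho(r,n)\ge\gamma\,(r/n)^8\sqrt{2^nk(r,n)}
\]
whenever $1\le r\le n$ and $r\ge(\ln(n/r))^7$. At the first order, bent functions beat \eqref{sphere} by a factor of order $\sqrt n$. Our result shows that at linear orders no Boolean function beats it by more than a constant factor.

We do not construct a codeword close to a given function. Instead, we show that the characteristic function of the weight distribution of a suitable coset decays like that of a Gaussian variable on a long interval. The Poisson--Jensen inequality then shows that these weights cannot all be close to $2^{n-1}$. The decay is proved by a recursion which uses one random polynomial at all scales. The recursion relies on two known tools. One is Finner's inequality \cite{Finner}, which has been applied to Reed--Muller codes in \cite{Yet}; a related entropy bound for transitive codes is in \cite{RS}. The other is the repeated Cauchy--Schwarz argument behind chessboard estimates \cite{FILS} and Gowers norms \cite{Gowers}.

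\section{Preliminaries}

Let $B_n$ be the space of Boolean functions on $\F^n$. The code $RM(r,n)$ is the subspace of functions of degree at most $r$, so it equals $B_n$ if $r\ge n$. Its dimension and rate are
\[
k(r,n)=\sum_{u\le r}\binom nu,\qquad R(r,n)=2^{-n}k(r,n).
\]
We write $nl_r(f)$ for the Hamming distance from $f$ to $RM(r,n)$, so that $\rho(r,n)=\max_{f\in B_n}nl_r(f)$.

Put $\chi_f=(-1)^f$, and put $\langle v,w\rangle=\sum_xv(x)w(x)$ for real functions $v,w$. Then
\[
\max_{c\in RM(r,n)}|\langle\chi_f,\chi_c\rangle|=2^n-2nl_r(f).
\]
Random elements of finite sets are uniformly distributed. The {\em characteristic function} of a linear code $C\subseteq B_m$ is
\[
\phi_C(v)=\E_{c\in C}\exp(\ii\langle v,\chi_c\rangle),\qquad v:\F^m\to\mathbb R.
\]
It is real if $C$ contains the constant function $1$. We call $C$ {\em invariant} if it is closed under the translations of $\F^m$. If $U$ is a finite vector space over $\F$, then $C\otimes U$ is the space of maps $\F^m\to U$ whose coordinates lie in $C$. We use the convention $\ln0=-\infty$.

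Let $I(q)=\ln2+q\ln q+(1-q)\ln(1-q)$. It satisfies $I(q)\ge2(1/2-q)^2$. For $1\le s\le m/2$ we have \cite[Chapter 10]{MS}
\begin{equation}\label{entropy}
\frac{e^{-mI(s/m)}}{\sqrt{8s}}\le2^{-m}\binom ms\le R(s,m)\le e^{-mI(s/m)}.
\end{equation}
For $1\le s\le m$, comparing neighbouring binomial coefficients gives
\begin{equation}\label{ratios}
k(s,m-1)\ge\Big(1-\frac sm\Big)k(s,m),\qquad k(s-1,m)\ge\frac s{2m}k(s,m).
\end{equation}
Moreover, $R(s,m+1)/R(s,m)=1-\binom ms/(2k(s,m))$, and this is nonincreasing in $m$. Hence
\begin{equation}\label{concave}
\ln R(s,m)\text{ is a concave function of the integer }m\ge s.
\end{equation}
If $X$ is the size of the intersection of a fixed set with a random subset of prescribed size, then the Chernoff bound holds \cite{Hoeffding}:
\begin{equation}\label{chernoff}
\Pr\big(X\le(1-\varepsilon)\E X\big)\le\exp(-\varepsilon^2\E X/2),\qquad0\le\varepsilon\le1.
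\end{equation}

The next two lemmas are forms of the Poisson--Jensen inequality and of Finner's inequality.

\begin{lemma}\label{poisson}
Let $X$ be a symmetric real random variable with $|X|\le K$, and let $\theta_0>0$. Then
\[
K\ge\frac1\pi\int_{-\theta_0}^{\theta_0}\frac{-\ln|\E e^{\ii\theta X}|}{\theta^2+\theta_0^2}\,d\theta.
\]
\end{lemma}
\proof
The entire function $F(z)=\E e^{\ii z(K+X)}$ has modulus at most $1$ on the closed upper half-plane, and $F(\ii\theta_0)=e^{-K\theta_0}\E\cosh(\theta_0X)\ge e^{-K\theta_0}$. The Poisson--Jensen inequality for bounded analytic functions \cite[Chapter II]{Garnett} gives
\[
-K\theta_0\le\ln|F(\ii\theta_0)|\le\frac1\pi\int_{-\infty}^{\infty}\frac{\theta_0\ln|F(\theta)|}{\theta^2+\theta_0^2}\,d\theta.
\]
The integrand is nonpositive, so we may restrict the integral to $[-\theta_0,\theta_0]$.
\endproof

\begin{lemma}\label{finner}
Let $C\subseteq B_m$ be an invariant linear code of rate $R>0$. For any functions $\Psi_x:U\to[0,\infty)$, $x\in\F^m$, we have
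\[
\E_{c\in C\otimes U}\prod_x\Psi_x(c(x))\le\prod_x\Big(\E_{u\in U}\Psi_x(u)^{1/R}\Big)^R.
\]
\end{lemma}
\proof
Let $J$ be an information set of $C$. Each point lies in $R2^m$ of the $2^m$ translates $J+z$. Therefore,
\[
\prod_x\Psi_x(c(x))=\prod_{z\in\F^m}\Big(\prod_{x\in J+z}\Psi_x(c(x))^{1/R}\Big)^{2^{-m}}.
\]
Each translate is an information set, so the values of $c$ on it are independent and uniform in $U$. Now apply H\"older's inequality to the product over $z$.
\endproof

\section{The sphere-covering bound is tight up to a constant factor at linear orders}

Let $f\in B_n$, and let $h$ be random in $RM(r,n)$. We shall find a subcode $C_0$ of $RM(r,n)$ such that
\[
\E_h\ln|\phi_{C_0}(\theta\chi_{f+h})|\le-2^n\theta^2/4
\]
as long as $\theta^2$ is at most a constant times the rate of $C_0$. Lemma \ref{poisson} will then bound $nl_r(f)$.

To prove this estimate, we fix the variables group by group, until the restriction of $RM(r,n)$ to a subcube has high rate. At each step, the weights $\theta\chi_f$ are multiplied by a random function. We keep track of the weights by means of
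\[
g_\beta(y)=\max\{0,\ y^2/2-\beta y^4\},\qquad\beta>0.
\]
The first lemma deals with the last step.

\begin{lemma}\label{base}
If $R(r,m)\ge3/4$, then $|\phi_{RM(r,m)}(v)|\le\exp\big(-\sum_xg_1(v(x))\big)$ for all $v$.
\end{lemma}
\proof
Let $C$ be the dual of $RM(r,m)$. Expanding the product of the factors $\cos v(x)+\ii\chi_c(x)\sin v(x)$, we get
\[
|\phi_{RM(r,m)}(v)|\le\sum_{w\in C}\prod_x|\cos v(x)|^{1-w(x)}|\sin v(x)|^{w(x)}.
\]
If $C$ has rate $1/q>0$, then $q\ge4$, and Lemma \ref{finner} bounds the right side by $\prod_x(|\cos v(x)|^q+|\sin v(x)|^q)^{1/q}$. Hence it is at most $\prod_x(\cos^4v(x)+\sin^4v(x))^{1/4}$. This bound also holds if $C=\{0\}$. Finally,
\[
(\cos^4y+\sin^4y)^{1/4}=(1-\tfrac12\sin^22y)^{1/4}\le\exp(-\tfrac18\sin^22y),
\]
and $\frac18\sin^22y\ge g_1(y)$ because $\sin^2t\ge t^2-t^4/3$.
\endproof

\begin{definition}\label{delta}
Let $b\ge1$, and let $C\subseteq B_m$ be an invariant linear code containing $1$. View a random $c\in C\otimes RM(2,b)$ as a Boolean function $c(x,z)$ on $\F^m\times\F^b$, and put
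\[
\Delta(x)=\sum_{z\in\F^b}(-1)^{c(x,z)},\qquad\psi_{C,b}(v)=\E\exp(\ii\langle v,\Delta\rangle).
\]
We call the random function $\Delta$ the multiplier of $(C,b)$.
\end{definition}
For $b=1$, the functions $c(\cdot,0)$ and $c(\cdot,1)$ are independent, so $\psi_{C,1}=\phi_C^2$.

\begin{lemma}\label{chess}
We have $\psi_{C,b}\ge0$, and for every $w:\F^m\times\F^b\to\mathbb R$,
\[
|\phi_{C\otimes RM(2,b)}(w)|\le\prod_{z\in\F^b}\psi_{C,b}\big(w(\cdot,z)\big)^{2^{-b}}.
\]
\end{lemma}
\proof
Write $\phi=\phi_{C\otimes RM(2,b)}$, and fix a coordinate $z_\nu$. The restrictions of $c$ to $z_\nu=0$ and $z_\nu=1$ are jointly distributed as $u+c_0$ and $u+c_1$, where $u\in C\otimes RM(2,b-1)$ and $c_0,c_1\in C\otimes RM(1,b-1)$ are independent. Therefore, $\phi(w)=\E_u\,\xi_0(u)\xi_1(u)$, where
\[
\xi_\varepsilon(u)=\phi_{C\otimes RM(1,b-1)}\big(w|_{z_\nu=\varepsilon}\,\chi_u\big)\in\mathbb R.
\]
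Let $w^\varepsilon$ be the function that does not depend on $z_\nu$ and agrees with $w$ on $z_\nu=\varepsilon$. Then $\phi(w^\varepsilon)=\E_u\,\xi_\varepsilon(u)^2\ge0$, and so $|\phi(w)|\le\phi(w^0)^{1/2}\phi(w^1)^{1/2}$. Apply this inequality for $\nu=1,\ldots,b$ in turn. The resulting $2^b$ factors are those in the statement.
\endproof

\begin{lemma}\label{step}
Let $\Delta$ be the multiplier of $(C,b)$, where $C$ has rate $R$. Put $p=2^b$ and $\beta=3p(\beta'+1/R)$, where $\beta'>0$. Then for all $v$,
\[
\E\exp\Big(-2\sum_xg_{\beta'}\big(v(x)\Delta(x)\big)\Big)\le\exp\Big(-2p\sum_xg_\beta(v(x))\Big).
\]
\end{lemma}
\proof
Fix $x$, and put $y=v(x)$ and $Z=\frac2Rg_{\beta'}(y\Delta(x))$. By Lemma \ref{finner} with $U=RM(2,b)$, it is enough to show that $R\ln\E e^{-Z}\le-2pg_\beta(y)$.

The values of a random element of $RM(2,b)$ at up to four distinct points are independent. Hence $\E\Delta(x)^2=p$ and $\E\Delta(x)^4\le3p^2$. Since $0\le Z\le y^2\Delta(x)^2/R$, we have
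\[
R\ln\E e^{-Z}\le-R\,\E Z+\frac R2\E Z^2\le-py^2+6\beta'p^2y^4+\frac{3p^2y^4}{2R}\le-2p\Big(\frac{y^2}2-\beta y^4\Big).
\]
The left side is also at most $0$, which completes the proof.
\endproof

We now list the conditions under which these steps can be iterated.

\begin{definition}\label{schedule}
A schedule for $RM(r,n)$ consists of integers $n=n_0>n_1>\cdots>n_T\ge1$, an integer $s_0$ with $1\le s_0\le\min(r,n)$, and nonnegative integers $s_l,t_l,a_l$ for $1\le l\le T$. Writing
\[
\sigma=s_0/n,\qquad j_l=n_{l-1}-n_l,\qquad p_l=2^{j_l-a_l},
\]
we require the following for $1\le l\le T$:
\begin{enumerate}
\item[$(S1)$] $\sigma n_l\le s_l\le n_l$ and $t_l\le\sigma j_l-2\sqrt{\sigma j_l}$, and the sequence $j_1,\ldots,j_T$ consists of at most three constant runs;
\item[$(S2)$] $2^{a_l+1}\le k(t_l,j_l)$ and $s_l+a_l+2\le r$;
\item[$(S3)$] $R(r,n_T)\ge3/4$;
\item[$(S4)$] $\prod_{u=1}^l(6p_u)\le R(s_l,n_l)/R(s_0,n)$.
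\end{enumerate}
\end{definition}

Fix a schedule. Write $[m]=\{1,\ldots,m\}$, and call $G_l=[n_{l-1}]\setminus[n_l]$ the $l$-th group. For $0\le l\le T$, call a set $S\subseteq[n_l]$ {\em $l$-admissible} if
\[
|S\cap[n_u]|\le s_l-(t_{l+1}+\cdots+t_u)\qquad\text{for all }l\le u\le T.
\]
Let $C_l\subseteq RM(s_l,n_l)$ be spanned by the monomials $\prod_{\nu\in S}x_\nu$ with $S$ $l$-admissible, and let $R_l$ be its rate.

\begin{lemma}\label{window}
We have
\begin{enumerate}
\item[$(1)$] $C_l$ is invariant and contains $1$, and $R_l\ge\frac12R(s_l,n_l)$;
\item[$(2)$] if $u\le l<T$ and $c\in C_u$ depends only on $x_1,\ldots,x_{n_{l+1}}$, then $C_u$ contains the product of $c$ with any polynomial of degree at most $t_{l+1}$ in the variables of $G_{l+1}$.
\end{enumerate}
\end{lemma}
\proof
(1) Let $S$ be a random subset of $[n_l]$ of size $s_l$. Divide $G_{l+1},\ldots,G_T$ into at most three runs of groups of equal size. Consider the union of the first $w$ groups of a run. Let $j$ be their common size, and put $\mu=\sigma j$. By $(S1)$, we have $\mu\ge4$, and the expected number of elements of $S$ in this union is at least $w\mu$. By \eqref{chernoff} with $\varepsilon=2/\sqrt\mu$, this number is less than $w(\mu-2\sqrt\mu)$ with probability at most $e^{-2w}$.

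Since $3\sum_{w\ge1}e^{-2w}<1/2$, with probability at least $1/2$ none of these events occurs. In that case $S$ has at least $t_{l+1}+\cdots+t_u$ elements outside $[n_u]$ for each $u\ge l$, so it is $l$-admissible.

Subsets of $l$-admissible sets are $l$-admissible. Hence at least half of the sets of each size at most $s_l$ are $l$-admissible, which gives the bound on $R_l$. For the same reason, $C_l$ is invariant and contains $1$.

(2) Let $S\subseteq[n_{l+1}]$ be $u$-admissible, and add at most $t_{l+1}$ elements of $G_{l+1}$ to it. The new set has size at most $s_u-(t_{u+1}+\cdots+t_l)$, and its intersections with $[n_{l+1}],\ldots,[n_T]$ are unchanged. So it is $u$-admissible.
\endproof

The following lemma is the main step.

\begin{lemma}\label{main}
If $RM(r,n)$ has a schedule, then for every $f\in B_n$,
\[
nl_r(f)\le2^{n-1}-\frac1{640}\sqrt{2^nk(s_0,n)}.
\]
\end{lemma}
\proof
Put $b_0=1$ and $p_0=2$. For $l\ge1$ put $b_l=j_l-a_l$, which is positive by $(S2)$. Define $\beta_{T+1}=1$ and $\beta_l=3p_l(\beta_{l+1}+1/R_l)$ for $0\le l\le T$. By $(S4)$ and Lemma \ref{window},
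\[
\frac1{R_l}\prod_{u=0}^l(3p_u)\le\frac{12\cdot2^{-l}}{R(s_0,n)},\qquad0\le l\le T.
\]
Since $R_T\le1$, it follows that
\begin{equation}\label{beta}
\beta_0=\sum_{l=0}^T\frac1{R_l}\prod_{u=0}^l(3p_u)+\prod_{u=0}^T(3p_u)\le\frac{24}{R(s_0,n)}.
\end{equation}

Let $\Delta_0,\ldots,\Delta_T$ be independent multipliers of $(C_0,b_0),\ldots,(C_T,b_T)$. We regard $\Delta_l$ as a function on $\F^n$ which depends only on $x_1,\ldots,x_{n_l}$. Fix a real number $\theta$, and put
\[
V_0=\theta\chi_f,\qquad V_{l+1}=V_l\Delta_l,\qquad\psi_l=\psi_{C_l,b_l}.
\]
An {\em $l$-cube} is a subset of $\F^n$ obtained by fixing the variables outside $[n_l]$. We identify it with $\F^{n_l}$. For an $l$-cube $A$ and $h\in RM(r,n_l)$, define
\[
Q_A(h)=\E\Big[\exp\Big(p_l\sum_{x\in A}g_{\beta_l}(V_l(x))\Big)\,\psi_l\big(V_l|_A\,\chi_h\big)\Big]\ge0.
\]
In this proof, $\E$ without a subscript refers to the multipliers. We claim that
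\begin{equation}\label{claim}
\E_{h\in RM(r,n_l)}\ln Q_A(h)\le0
\end{equation}
for all $0\le l\le T$ and all $l$-cubes $A$. We use downward induction on $l$.

Let $D$ be any linear subcode of $RM(r,n_l)$. By the definition of $\psi_l$ and the independence of $V_l$ and $\Delta_l$,
\[
\E_{h'\in D}Q_A(h+h')=\E\Big[\exp\Big(p_l\sum_{x\in A}g_{\beta_l}(V_l(x))\Big)\,\phi_D\big(V_{l+1}|_A\,\chi_h\big)\Big]\le\E[WY],
\]
where
\begin{align*}
W&=\exp\Big(\sum_{x\in A}\big[p_lg_{\beta_l}(V_l(x))-g_{\beta_{l+1}}(V_{l+1}(x))\big]\Big),\\
Y&=\exp\Big(\sum_{x\in A}g_{\beta_{l+1}}(V_{l+1}(x))\Big)\,\big|\phi_D\big(V_{l+1}|_A\,\chi_h\big)\big|.
\end{align*}
Lemma \ref{step}, applied for each value of $V_l$, gives $\E W^2\le1$. Therefore,
\begin{equation}\label{cs}
\E_{h'\in D}Q_A(h+h')\le(\E Y^2)^{1/2}.
\end{equation}

\noindent{\em Case} 1: $l=T$. Take $D=RM(r,n_T)$. By $(S3)$ and Lemma \ref{base}, we have $Y\le1$. So the mean of $Q_A$ is at most $1$, and \eqref{claim} follows from Jensen's inequality.

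\noindent{\em Case} 2: $l<T$. Write $a,b,j,t,p$ for the parameters with index $l+1$. Divide the $j$ variables of $G_{l+1}$ into $b$ variables and $a$ variables, and take
\[
D=C_{l+1}\otimes RM(2,b)\otimes B_a.
\]
By $(S2)$, this is a subcode of $RM(r,n_l)$. It is the direct sum of $2^a$ copies of $C_{l+1}\otimes RM(2,b)$ with disjoint supports. Apply Lemma \ref{chess} to each copy. We get $Y\le\prod_{A'}Y_{A'}$, where $A'$ runs over the $2^j$ $(l+1)$-cubes in $A$, and
\[
Y_{A'}=\exp\Big(\sum_{x\in A'}g_{\beta_{l+1}}(V_{l+1}(x))\Big)\,\psi_{l+1}\big((V_{l+1}\chi_h)|_{A'}\big)^{1/p}.
\]
Note that $\E Y_{A'}^p=Q_{A'}(h|_{A'})$.

Next we separate the factors $Y_{A'}$. The random word that defines $\Delta_u$ is a list of independent random codewords of $C_u$, one for each element of a basis of $RM(2,b_u)$. Let $\omega$ be the list of all these codewords for $u=0,\ldots,l$. Let $U$ be the space of those lists whose entries depend only on $x_1,\ldots,x_{n_{l+1}}$. Since subsets of admissible sets are admissible, the restriction $\omega|_{A'}$ lies in $U$. It is uniform in $U$, because restriction is linear and acts as the identity on $U$.

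For fixed $h$, the variable $Y_{A'}$ is a function of $\omega|_{A'}$ alone. By Lemma \ref{window}(2), the distribution of $\omega$ does not change if we add to it an independent random element of $RM(t,j)\otimes U$. Make this addition, condition on the original $\omega$, and apply Lemma \ref{finner} to the code $RM(t,j)$. The resulting bound does not depend on $\omega$, since averages over $U$ are invariant under shifts. By $(S2)$, we have $1/R(t,j)\le p/2$. Hence
\[
\E\prod_{A'}Y_{A'}^2\le\prod_{A'}\Big(\E Y_{A'}^{2/R(t,j)}\Big)^{R(t,j)}\le\prod_{A'}\big(\E Y_{A'}^p\big)^{2/p}.
\]
Together with \eqref{cs}, this gives
\[
\E_{h'\in D}Q_A(h+h')\le\prod_{A'}Q_{A'}(h|_{A'})^{1/p}.
\]
If $h$ is uniform in $RM(r,n_l)$, then so is $h+h'$, and each $h|_{A'}$ is uniform in $RM(r,n_{l+1})$. By Jensen's inequality and the induction hypothesis,
\[
\E_h\ln Q_A(h)\le\E_h\ln\E_{h'\in D}Q_A(h+h')\le\frac1p\sum_{A'}\E_h\ln Q_{A'}(h|_{A'})\le0.
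\]
This proves \eqref{claim}. The restrictions $h|_{A'}$ are strongly dependent, but after taking logarithms only their individual distributions matter.

Now take $l=0$. Since $\psi_0=\phi_{C_0}^2$, inequality \eqref{claim} says that
\[
\E_{h\in RM(r,n)}\big[-\ln|\phi_{C_0}(\theta\chi_{f+h})|\big]\ge2^ng_{\beta_0}(\theta).
\]
Put $\theta_0=\sqrt{R(s_0,n)}/10$. By \eqref{beta}, the right side is at least $2^n\theta^2/4$ for $|\theta|\le\theta_0$.

For each $h$, the variable $X=\langle\chi_{f+h},\chi_c\rangle$, with $c$ random in $C_0$, is symmetric. It satisfies $|X|\le2^n-2nl_r(f)$, because $h+c\in RM(r,n)$. Applying Lemma \ref{poisson} and averaging over $h$, we obtain
\[
2^n-2nl_r(f)\ge\frac{2^n}{4\pi}\int_{-\theta_0}^{\theta_0}\frac{\theta^2\,d\theta}{\theta^2+\theta_0^2}=\frac{2^n\theta_0}{4\pi}\Big(2-\frac\pi2\Big)\ge\frac{2^n\theta_0}{32}.
\]
This is the required bound.
\endproof

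It remains to construct schedules. Suppose $\sigma\le1/2$ and $\mu=\sigma j\ge64$. By the {\em standard choice} for a group of size $j$, we mean $t=\lfloor\mu-2\sqrt\mu\rfloor$ together with the largest integer $a$ such that $2^{a+1}\le k(t,j)$. Then $0\le a\le j-1$.

\begin{lemma}\label{standard}
For the standard choice, $p=2^{j-a}$ satisfies
\[
\ln(6p)\le jI(\sigma)+4\sqrt\mu\,\ln\frac{1-\sigma}\sigma+37.
\]
\end{lemma}
\proof
Put $\varepsilon=4\sqrt\mu/j$, so that $\varepsilon\le\sigma/2$. There are at least $\sqrt\mu$ integers in $[\mu-4\sqrt\mu,\mu-2\sqrt\mu]$. Applying \eqref{entropy} to each of them, we get $R(t,j)\ge\frac13e^{-jI(\sigma-\varepsilon)}$. On $[\sigma/2,\sigma]$ we have $I''\le4/\sigma$, and so
\[
jI(\sigma-\varepsilon)\le jI(\sigma)+4\sqrt\mu\,\ln\frac{1-\sigma}\sigma+32.
\]
To finish, use $p\le4/R(t,j)$ and $\ln72<5$.
\endproof

\begin{lemma}\label{linear}
For every $0<\alpha<1/2$, there is a $\gamma_\alpha>0$ such that
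\[
2^{n-1}-\rho(r,n)\ge\gamma_\alpha\sqrt{2^nk(r,n)}\qquad\text{whenever }\alpha n\le r\le n.
\]
\end{lemma}
\proof
We choose a large constant $M$ in terms of $\alpha$, and then a large constant $L$ in terms of $\alpha$ and $M$.

\noindent{\em Case} 1: $r\le n/2-L\sqrt n$. Put
\[
\eta=\frac12-\frac rn,\qquad j=\Big\lceil\frac M\eta\Big\rceil,\qquad q=j+1,\qquad s=r-q,\qquad\sigma=\frac sn,\qquad\delta=\frac12-\sigma.
\]
We have $q\le2M/\eta$ and $\eta^2n\ge L^2$. So for large $L$,
\begin{equation}\label{small}
2q+2\sqrt n\le\alpha\eta n.
\end{equation}
In particular, $\sigma\ge3\alpha/4$ and $\eta\le\delta\le2\eta$.

Let $n_l=n-lj$, and let $T$ be the least integer with $n_T\le2s-2\sqrt n$. By \eqref{small}, we have $n_T\ge s$ and $Tj\le3\delta n$. Chebyshev's inequality gives $R(s,n_T)\ge3/4$. Take $s_l=s$ for all $l$. Make the standard choice in every group, which is possible since $\sigma j\ge64$ for large $M$. Then $(S1)$, $(S2)$ and $(S3)$ hold, and all $p_l$ have the same value $p$.

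To check $(S4)$, note that $\ln\frac{1-\sigma}\sigma\le2\delta/\sigma\le6\eta/\alpha$ and $\sigma j\le M/\eta$. Moreover, $Tj\le(1-\sigma)n$ and $T\le3\delta^2n/M\le2nI(\sigma)/M$. By Lemma \ref{standard}, for large $M$,
\[
T\ln(6p)\le\Big(1-\sigma+\frac2M\Big(\frac{24\sqrt M}\alpha+37\Big)\Big)nI(\sigma)\le\Big(1-\frac\alpha2\Big)nI(\sigma).
\]
Since $nI(\sigma)\ge2L^2$, it follows from \eqref{entropy} that for large $L$,
\[
(6p)^T\le\tfrac34e^{nI(\sigma)}\le R(s,n_T)/R(s,n).
\]
This is $(S4)$ for $l=T$. By \eqref{concave}, it implies $(S4)$ for all $l$.

Finally, for $s<u\le r$, inequality \eqref{small} gives
\[
\binom nu\Big/\binom n{u-q}\le\Big(\frac{n-r+2q}{r-2q}\Big)^q\le\Big(1+\frac{6\eta}\alpha\Big)^q\le e^{12M/\alpha}.
\]
Hence $k(r,n)\le(1+e^{12M/\alpha})k(s,n)$, and Lemma \ref{main} gives the required bound.

\noindent{\em Case} 2: $r>n/2-L\sqrt n$. Put $r_0=\lfloor n/2-L\sqrt n\rfloor$. For large $n$ we have $r_0\ge\alpha n$, and by the central limit theorem $R(r_0,n)$ is bounded below by a positive constant. Since $\rho(r,n)\le\rho(r_0,n)$, the bound follows from Case 1. For the finitely many remaining $n$, we use $\rho(r,n)\le\rho(1,n)\le2^{n-1}-2^{n/2-1}$ and decrease $\gamma_\alpha$.
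\endproof

When $r/n$ is small, the schedule above loses much in passing from $r$ to $s_0$. We avoid this by starting with groups for which $a_l$ is an absolute constant.

\begin{lemma}\label{sublinear}
There is an absolute constant $0<\alpha_0<1/2$ with the following property. If $1\le r\le\alpha_0n$ and $r\ge(\ln(n/r))^7$, then $r\ge32$, and $RM(r,n)$ has a schedule with $s_0=r-16$.
\end{lemma}
\proof
Put $\Lambda=\ln(n/r)$. We may assume that $\Lambda$ is as large as needed. Asymptotic notation refers to $\Lambda\to\infty$ and is uniform in $r\ge\Lambda^7$. Let $s=s_0=r-16$ and $\sigma=s/n=(1+o(1))e^{-\Lambda}$.

The first $T_1=\lceil\Lambda^{11/2}\rceil$ groups have size $j=\lceil6/\sigma\rceil$. For these, take $t_l=1$, $a_l=14$ and $s_l=s$. Put $m=n_{T_1}=n-T_1j=(1-o(1))n$. Since $6-2\sqrt6>1$ and $k(1,j)=j+1\ge2^{15}$, the inequalities in $(S1)$ and $(S2)$ hold for these groups. By \eqref{ratios} and the inequality $2^{14}>6e^7$,
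\[
\frac{R(s,n_l)}{R(s,n_{l-1})}\ge2^j\Big(1-\frac sm\Big)^j=2^je^{-6+o(1)}\ge e\cdot6p_1,\qquad1\le l\le T_1.
\]
So $(S4)$ holds for $l\le T_1$, and moreover
\begin{equation}\label{slack}
\ln R(s,m)-\ln R(s,n)-T_1\ln(6p_1)\ge T_1.
\end{equation}

Put $s'=r-\lceil3\Lambda^4\rceil$. Divide the next $m-s'$ variables into $\lfloor\sigma(m-s')/\Lambda^3\rfloor$ groups whose sizes differ by at most one, arranged by size. These are the remaining groups. Thus there are at most three runs in all, and $n_T=s'\le r$, which gives $(S3)$.

For $l>T_1$ we have $\sigma j_l=(1+o(1))\Lambda^3$. Make the standard choice in these groups, and take $s_l=s'$. Then
\[
a_l\le\log_2k(t_l,j_l)\le\sigma j_l\log_2(e/\sigma)\le2\Lambda^4,\qquad\sigma n_l\le\sigma m\le s-6T_1\le s'\le n_l.
\]
Hence $(S1)$ and $(S2)$ hold. By Lemma \ref{standard}, for $l>T_1$,
\[
\ln(6p_l)\le j_lI(\sigma)+O(\Lambda^{5/2})\le j_l\big(I(\sigma)+\sigma/2\big).
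\]
To complete the proof of $(S4)$, it is therefore enough to show that
\[
F(x)=\ln R(s',x)-\ln R(s,n)-T_1\ln(6p_1)-(m-x)\big(I(\sigma)+\sigma/2\big)
\]
is nonnegative for all integers $x$ with $s'\le x\le m$. By \eqref{concave}, $F$ is concave, so we only need to check the endpoints.

By \eqref{ratios} and \eqref{slack},
\[
F(m)\ge T_1-(s-s')\ln(2m/s')=T_1-O(\Lambda^5)>0.
\]
For the other endpoint, use $R(s',s')=1$, the upper bound in \eqref{entropy}, and $6p_1\le2^j$. They give
\[
F(s')\ge s'I(\sigma)-\frac s2-(n-m)\big(\ln2-I(\sigma)\big).
\]
Here $\ln2-I(\sigma)=O(\sigma\Lambda)$ and $\sigma(n-m)=O(T_1)$. So the last term is $O(\Lambda^{13/2})=o(r)$. Therefore, $F(s')\ge(\ln2-\frac12-o(1))r>0$.
\endproof

We can now state the main result.

\begin{theorem}\label{thm}
There is an absolute constant $\gamma>0$ such that
\[
\gamma\Big(\frac rn\Big)^8\sqrt{2^nk(r,n)}\ \le\ 2^{n-1}-\rho(r,n)\ \le\ \sqrt{\tfrac{\ln2}2\,2^nk(r,n)}
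\]
whenever $1\le r\le n$ and $r\ge(\ln(n/r))^7$. In particular, for every $\alpha>0$, the covering radius of $RM(r,n)$ is $2^{n-1}-\Theta\big(\sqrt{2^nk(r,n)}\big)$, uniformly for $\alpha n\le r\le n$.
\end{theorem}
\proof
If $r\ge\alpha_0n$, the left inequality follows from Lemma \ref{linear}. Otherwise it follows from Lemmas \ref{main} and \ref{sublinear}, since $k(r-16,n)\ge(r/(4n))^{16}k(r,n)$ by \eqref{ratios}.

The right inequality is \eqref{sphere}. Indeed, a ball of radius $2^{n-1}-d$, with $d\ge0$, contains at most a fraction $\exp(-2d^2/2^n)$ of $B_n$, and $2^{k(r,n)}$ balls of radius $\rho(r,n)$ cover $B_n$.
\endproof

For fixed $0<\alpha<1/2$, we have $k(\lfloor\alpha n\rfloor,n)=\Theta(n^{-1/2}2^{H_2(\alpha)n})$. This gives the following explicit form.

\begin{corollary}
For fixed $0<\alpha<1/2$, the maximum nonlinearity of order $\lfloor\alpha n\rfloor$ of an $n$-variable Boolean function is
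\[
2^{n-1}-\Theta\big(n^{-1/4}\,2^{(1+H_2(\alpha))n/2}\big),\qquad n\to\infty.
\]
\end{corollary}

Table 1 compares the resulting exponent with the earlier lower bound.

\begin{table}[!h]
\caption{The exponent $\lim_{n\to\infty}\frac1n\log_2\big(2^{n-1}-\rho(\lfloor\alpha n\rfloor,n)\big)$}
\begin{center}\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\alpha$ & 0.05 & 0.1 & 0.2 & 0.3 & 0.4\\
\hline
lower bound of \cite{CL} & 0.564 & 0.627 & 0.754 & 0.881 & 0.971\\
\hline
true value & \textbf{0.643} & \textbf{0.734} & \textbf{0.861} & \textbf{0.941} & \textbf{0.985}\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion}
We have determined $2^{n-1}-\rho(r,n)$ up to a constant factor for all $r\ge\alpha n$, and up to a factor $O((n/r)^8)$ for all $r\ge(\ln n)^7$. The proof does not give the leading constant. It also leaves open the exact order of magnitude when $r=o(n)$, and it gives no new bound for $RM(2,n)$.

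\end{document}
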